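# Approximate Message Passing with Consistent Nonparametric Learning of the Prior and the Measurement Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of a vector $x\in\mathbb R^n$ that is observed through a large i.i.d. Gaussian matrix and then a componentwise random channel. Kamilov, Rangan, Fletcher and Unser showed that generalized approximate message passing (GAMP) can match the oracle that knows the prior and the channel, provided both lie in known, identifiable parametric families. We show that no model is needed for either. A single algorithm, which sees only the matrix and the measurements, follows the state evolution of oracle sum-product GAMP and consistently estimates both distributions, up to the unavoidable scale and sign. The prior needs only a finite, nonzero variance, and the channel may be any Markov kernel whose output depends on its input. The learning step consists of a small eigenvalue problem and a small linear system. In symmetric problems such as phase retrieval, where even the oracle cannot leave its starting point, a variant with restarts attains the error of the first positive state evolution fixed point at every measurement ratio above the optimal spectral threshold.

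## I. Introduction

Suppose that an unknown vector $x\in\mathbb R^n$, whose entries follow a distribution $P_X$, is multiplied by a known matrix $A\in\mathbb R^{m\times n}$. Each entry of $z=Ax$ is then seen through a scalar channel $P_{Y|Z}$, and the task is to recover $x$ from the resulting vector $y$. This paper treats the case in which nothing is known about either distribution.

When both are known, sum-product GAMP [2] gives a fast estimator whose error is predicted exactly by a scalar recursion, the state evolution (SE) [2], [3]. Kamilov, Rangan, Fletcher and Unser [1, Thm. 3] proved that unknown parameters of the two distributions can be learned during the iterations at no asymptotic cost. Their theorem needs correctly specified compact parametric families, identifiability and continuity conditions, and the global maximizer of a possibly nonconvex likelihood at each step. They asked whether a computationally simple method could also be consistent.

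We give such a method, *model-free GAMP*, and it needs no parametric families. The contributions are the following.

- **State evolution with learned nonlinearities** (Theorem 1). The SE holds with error $n^{-1/3}$ for a growing number of iterations, although the nonlinearities are fitted from a growing dictionary to the data on which they act.
- **Oracle performance and consistency without a model** (Theorem 2). Whenever oracle GAMP can leave its starting point, our iterates have the same limiting distribution as the oracle's at every iteration. The prior and the entire channel are estimated consistently. No smoothness, monotonicity or identifiability is assumed, and no tuning depends on the unknown distributions.
- **Symmetric problems** (Theorem 3). Above the spectral threshold for a *known* channel, the method with restarts attains the error of the first positive SE fixed point and again learns both distributions. The threshold cannot be lowered in general.

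### A. Related Literature

Parameter learning inside AMP began with the EM methods of [4], [5]. The consistency theory of [1] was extended in [6] to rotationally invariant matrices, for linear models with parametric priors. Stein's identity is used to tune the input denoiser in [7], [8]. Our input update is a normalized form of the linear-expansion rule of [7], and is closely related to score matching [9]. Zhong, Su and Fan [10] combined nonparametric priors with AMP to reach the oracle error in spiked matrix models. Nonparametric prior estimation in linear regression is studied in [11]–[13]. These nonparametric results concern additive noise.

The closest results for an unknown channel come from single-index models. Bellec [14] estimates the signal strength of a regularized estimator by subtracting an observable noise level from its squared norm. Our output update maximizes a statistic of this kind over nonlinearities, through an eigenproblem reminiscent of sliced inverse regression [18]. Sawaya, Uematsu and Imaizumi [15] estimate a smooth monotone link by deconvolution. Han and Zhang [16] estimate the prior under an unknown link from one debiased gradient step with a user-chosen loss. The papers [14]–[16] allow correlated designs and give rates, which we do not, but they do not establish the error of sum-product GAMP. Furudoi, Takahashi and Ochiai [17] match that error under ideal training, with an output denoiser trained on synthetic data generated from the SE. We know of no earlier result that attains it from $(A,y)$ alone with both distributions unrestricted.

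The spectral threshold is due to [19]–[21]. For known channels, GAMP with a spectral start is analyzed in [22], and a random start for noiseless phase retrieval in [23]. Our SE proof uses Gaussian conditioning [3], [24] in the constructive form of [23], [25], [26]. For the restarts, we use a vanishing fraction of the rows to turn a data-dependent initializer into side information that behaves as if it were independent of the other rows.

### B. Outline of the Paper

Section II states the model and the oracle benchmark. Section III describes the algorithms, Section IV states the theorems, and Section V gives two examples. Section VI concludes. All proofs are in the appendices.

## II. Review of GAMP

### A. Measurement Model

For vectors of length $n$ or $m$, write $\langle v,w\rangle=v^Tw/n$, $\langle v\rangle=\langle v,\mathbf 1\rangle$ and $\|v\|_n^2=\langle v,v\rangle$. The Euclidean norm is $|\cdot|$, and scalar functions act componentwise. A tuple of vectors *converges* to a random vector if its empirical distribution converges in the Wasserstein distance $W_2$. This is the PL(2) convergence of [1].

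**Assumption 1.**

(a) $A$ has i.i.d. $\mathcal N(0,1/n)$ entries, and $\delta_n=m/n\to\delta\in(0,\infty)$.

(b) $x$ is deterministic and converges to $X\sim P_X$, with $\mathbb EX^2=1$ and $\operatorname{var}X>0$.

(c) Given $A$, the $y_i\in[0,1]$ are independent with laws $P_{Y|Z}(\cdot|z_i)$. For $Z\sim\mathcal N(0,1)$, the output $Y$ is not independent of $Z$.

An i.i.d. vector $x$ satisfies (b) almost surely. Real outputs can be mapped into $[0,1]$ by the logistic function. The normalization $\mathbb EX^2=1$ costs nothing, since any rescaling of $x$ can be absorbed into the unknown channel. For the same reason, no method can determine the global sign of $x$.

### B. State Evolution Analysis

Let $W\sim\mathcal N(0,1)$ be independent of $X$ and $(Z,Y)$. Define

$$R=\mu X+W,\qquad P=\rho Z+\sqrt{1-\rho^2}\,W,\qquad U=\frac{Z-\rho P}{1-\rho^2},\tag{1}$$

where $U$ requires $|\rho|<1$, and put

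$$Q(\mu^2)=\mathbb E\big[\mathbb E[X|R]^2\big],\qquad \Gamma(\rho^2)=\delta\,\mathbb E\big[\mathbb E[U|P,Y]^2\big].$$

The SE of oracle sum-product GAMP, started at the prior mean, is

$$q_0=(\mathbb EX)^2,\qquad\gamma_t=\Gamma(q_t),\qquad q_{t+1}=Q(\gamma_t).\tag{2}$$

Let $R^t,P^t$ be given by (1) with $\mu=\sqrt{\gamma_t}$ and $\rho=\sqrt{q_t}$. Under regularity conditions, the oracle's estimates of $x$ and $z$ converge to $\mathbb E[X|R^t]$ and $\mathbb E[Z|P^t,Y]$, so its mean-squared error after $t$ iterations is $1-q_t$ [2]. Under the conditions of [27], no first-order method does better. We use these facts only to interpret (2).

Put $F=Q\circ\Gamma$ and

$$q_*=\inf\{q\in(0,1):F(q)\le q\},\qquad\inf\emptyset=1.$$

By Lemma 1 in Appendix A, $\gamma_0>0$ exactly when $\mathbb EX\ne0$ or $\mathbb E[Z|Y]\not\equiv0$, and then $q_t\uparrow q_*$. Otherwise $q_t=0$ for all $t$. In that case the relevant quantity is

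$$\kappa=\mathbb E\big[(\mathbb E[Z^2|Y]-1)^2\big].$$

For a known channel, $\delta=1/\kappa$ is the optimal threshold for spectral methods [20], [21].

## III. Model-Free GAMP

Let $\psi_0(r)=r$. Let $\psi_1=1,\psi_2,\dots$ enumerate the functions $\cos\omega r$ and $\sin\omega r$ with rational $\omega\ge0$, so that $\psi_k$ has frequency at most $k$. Put $\phi_{kl}(p,y)=\psi_k(p)y^l$ and

$$K=\lceil\log n\rceil,\quad T=\lceil\sqrt{\log n}\rceil,\quad f_b=\sum_{0\le k<K}b_k\psi_k,\quad g_a=\sum_{0\le k,l<K}a_{kl}\phi_{kl}.$$

Each $\zeta$ below is a fresh standard Gaussian vector. Ties are broken by any measurable rule.

**Algorithm 1 (Model-free GAMP).** Set $u^0=\mathbf 1$ and $p^0=Au^0$. For $t=0,\dots,T-1$:

*Output node update*

1. Define $s(a)=g_a(p^t,y)$ and $r(a)=A^Ts(a)-\langle\partial_pg_a(p^t,y)\rangle u^t$.
2. Let $a_t$ maximize $\|r(a)\|_n^2-\|s(a)\|_n^2$ subject to $\|s(a)\|_n^2+|a|^2/K=1$. Choose its sign so that $g_t=g_{a_t}$ satisfies $\langle\partial_pg_t(p^t,y)\rangle\le0$. Let $\hat\mu_t>0$ be the square root of the larger of the maximum value and $K^{-2}$.
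3. Set $s^t=s(a_t)$ and $r^t=r(a_t)+|a_t|K^{-1/2}\zeta$.

*Input node update*

4. Let $b_t$ maximize $\langle r^t,f_b(r^t)\rangle-\langle f_b'(r^t)\rangle$ subject to $\|f_b(r^t)\|_n^2+|b|^2/K=1$. Call the maximum $L_t$, and put $f_t=f_{b_t}$.
5. Set $u^{t+1}=f_t(r^t)$ and $p^{t+1}=Au^{t+1}-\langle f_t'(r^t)\rangle s^t+|b_t|K^{-1/2}\zeta$.

With $\hat\rho_{t+1}=\min\{1,L_t/\hat\mu_t\}$, the estimates for $t\ge1$ are

$$\hat x^t=\hat\rho_tu^t,\qquad\hat z^t=\hat\rho_tp^t+(1-\hat\rho_t^2)\hat\mu_ts^t.$$

### A. Learning the Estimation Functions

The vector $r(a)$ behaves like a multiple of $x$ plus Gaussian noise whose variance $\|s(a)\|_n^2$ is observable. Line 2 therefore maximizes the signal-to-noise ratio without reference to the channel. By Stein's identity, line 4 maximizes the correlation of $f_b(r^t)$ with $\pm x$ without reference to the prior. The injected noise normalizes the variances to those in (1).

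Line 2 is a symmetric generalized eigenproblem of size $K^2$, and line 4 is a linear system of size $K$. An iteration uses $K^2+1$ products with $A$ or $A^T$ and costs $O(mn\log^2n)$ operations.

### B. Estimating the Distributions

The iterations never need the distributions themselves, but these can be recovered afterwards. For laws on $\mathbb R\times[0,1]$, let

$$d_K(\pi,\pi')=\sum_{1\le k<K,\ 0\le l<K}2^{-k-l}\Big|\int\phi_{kl}\,d(\pi-\pi')\Big|.$$

For laws on $\mathbb R$, keep only $l=0$. Let $X',Z',Y'$ take values in the grid $K^{-1}\mathbb Z\cap[-K,K]$, with $\mathbb EX'^2\le1$, $\mathbb EZ'^2\le1$ and $Y'\in[0,1]$.

- $\hat P_X^t$ is the law of $X'$ for which $X'+W/\hat\mu_t$ is $d_K$-closest to the empirical law of $r^t/\hat\mu_t$.
- $\hat P_{ZY}^t$ is the law of $(Z',Y')$ for which $(\hat\rho_{t+1}Z'+(1-\hat\rho_{t+1}^2)^{1/2}W,\,Y')$ is $d_K$-closest to the empirical law of $(p^{t+1},y)$.

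Both are linear programs of polylogarithmic size.

### C. Spectral Restarts

Let $\theta_1,\theta_2,\dots$ enumerate the nonzero polynomials with rational coefficients that exceed $-1$ on $[0,1]$. Put $\bar\theta=\theta/\max_{[0,1]}|\theta|$.

**Algorithm 2 (Model-free GAMP with restarts).**

1. Set aside $\lceil m/K\rceil$ rows $(A',y')$. From now on $A,y,m,\delta_n$ refer to the remaining rows. Run Algorithm 1 on them.
2. For each $\theta\in\{\theta_1,\dots,\theta_K\}$, let $v$ be a top eigenvector, with $\|v\|_n=1$, of
$$S_\theta=A^T\operatorname{diag}\Big(\frac{\theta(y)}{1+\theta(y)}\Big)A.$$
Put $s'=\operatorname{diag}(\bar\theta(y'))A'v$ and
$$r^0=A'^Ts'-\langle\bar\theta(y')\rangle v+(1-\|s'\|_n^2)_+^{1/2}\zeta.$$
Run Algorithm 1 from line 4 at $t=0$, with this $r^0$ and with $s^0=0$.
3. Of the $K+1$ runs, return the one with the largest $\hat\mu_{T-1}$.

## IV. Convergence and Asymptotic Consistency

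### A. General State Evolution Analysis

Let $\nu_n=\|x\|_n\to1$. Replacing $x$ by $x/\nu_n$ and the channel by $P_{Y|Z}(\cdot|\nu_nz)$ changes neither the data nor any limit below. We do this from now on, so that $\|x\|_n=1$.

Under $\mathbb E_n$, the variable $X$ is a uniformly chosen entry of $x$, $Z$ is standard Gaussian, and $Y$ comes from the rescaled channel. All data-dependent scalars and functions are held fixed inside $\mathbb E_n$.

Put $\rho_t=\langle x,u^t\rangle\in[-1,1]$ and $\mu_t=\langle x,r^t\rangle$. Define $R,P$ by (1) with these values, and let

$$M_t(g)=\delta_n\mathbb E_n[Zg(P,Y)-\rho_t\partial_pg(P,Y)].$$

Write $\doteq$ for equality up to an error of at most $n^{-1/3}$.

**Theorem 1.** *Under Assumption 1, for large $n$, the following hold with probability at least $1-\exp(-n^{1/11})$. They hold simultaneously for all iterates of Algorithm 1 and all coefficient vectors of norm at most $K$.*

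*(a) If each of $G_1,G_2$ has the form $f_b(x)$, $f_b(r)$ or $f_b'(r)$, then*
$$\langle G_1(x,r^t),G_2(x,r^t)\rangle\doteq\mathbb E_n[G_1(X,R)G_2(X,R)].$$

*(b) If each of $G_1,G_2$ has the form $f_b(z)$, $g_a(p,y)$ or $\partial_pg_a(p,y)$, then*
$$\langle G_1(z,p^t,y),G_2(z,p^t,y)\rangle\doteq\delta_n\mathbb E_n[G_1(Z,P,Y)G_2(Z,P,Y)].$$

*(c) $|\mu_t|\le K^3$. At each output update, $\|r(a)\|_n^2-\|s(a)\|_n^2\doteq M_t(g_a)^2$ and $\mu_t\doteq M_t(g_t)$.*

*Almost surely, for all large $n$, (a)–(c) also hold for every run of Algorithm 2.*

*Proof:* See Appendix B.

### B. Asymptotic Consistency Without a Model

**Theorem 2.** *Let Assumption 1 hold with $\gamma_0>0$. Run Algorithm 1 and let $\varepsilon=\varepsilon_n$ be the sign of $\mu_0$. Almost surely, for every fixed $t$:*

*(a) The iterates have the oracle limits*
$$(x,\varepsilon r^t,\varepsilon\hat x^{t+1})\to(X,R^t,\mathbb E[X|R^t]),$$
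$$(z,y,\varepsilon p^t,\varepsilon\hat z^t)\to(Z,Y,P^t,\mathbb E[Z|P^t,Y])\qquad(t\ge1).$$

*(b) $\hat\mu_t^2\to\gamma_t$, $\hat\rho_{t+1}^2\to q_{t+1}$ and $\|\varepsilon\hat x^{t+1}-x\|_n^2\to1-q_{t+1}$.*

*(c) The $W_2$ distances from $\hat P_X^t$ to the law of $\varepsilon X$, and from $\hat P^t_{ZY}$ to the law of $(\varepsilon Z,Y)$, tend to zero.*

*Proof:* See Appendix C.

Part (c) also gives consistent parameter estimates. Suppose the normalized pair of laws belongs to a family that depends continuously on a parameter in a compact set. Choose the parameter whose pair, or its reflection, is nearest to $(\hat P^t_X,\hat P^t_{ZY})$. Every limit point gives the true pair up to reflection. The estimate is thus consistent unless a second parameter value does the same, and in that case no estimator can separate the two.

### C. Attaining the Fixed Point

**Theorem 3.** *Let Assumption 1 hold, and suppose that $\gamma_0>0$ or $\delta\kappa>1$. Then $q_*>0$. For the run returned by Algorithm 2, with $\varepsilon$ the sign of $\mu_{T-1}$, almost surely*

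$$\limsup_{n\to\infty}\|\varepsilon\hat x^T-x\|_n^2\le1-q_*,$$

*and the conclusion of Theorem 2(c) holds for $\hat P_X^{T-1}$ and $\hat P_{ZY}^{T-1}$.*

*Proof:* See Appendix D.

In the settings of [28] where $q_*$ is the unique global optimizer of the replica potential, $1-q_*$ is the Bayes error. There, no estimator gains anything from knowing the two distributions.

## V. Examples

### A. Sparse Inputs with an Unknown Monotone Channel

If $\mathbb E[Y|Z=z]$ is nondecreasing and not almost everywhere constant, then $\mathbb E[ZY]>0$, so $\gamma_0>0$. This covers additive noise of any law, one-bit measurements, and Poisson spike counts with an increasing rate. Both experiments of [1] are of this type. Theorem 2 gives their oracle error without the information that the input is Gauss–Bernoulli, or even sparse, or that the output is Gaussian or Poisson.

### B. Phase Retrieval Through an Unknown Sensor

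Let $X$ be Gaussian and $Y=h(|Z|)$, where $h$ is an unknown measurable injection. Then $\gamma_0=0$ and $\kappa=2$, so Theorem 3 applies for all $\delta>1/2$. For $\delta<1/2$, no estimator correlates with an i.i.d. Gaussian $x$ even if $h$ is known [20]. Hence the constant in the condition $\delta\kappa>1$ cannot be improved. Above a threshold numerically close to $1.13$ one has $q_*=1$ [23], [28], and the error of Algorithm 2 tends to zero.

## VI. Conclusions and Future Work

For large i.i.d. Gaussian matrices, the performance of sum-product GAMP can be reached with no knowledge of the prior or the channel, and both can be learned from the same data. The comparison with the oracle is asymptotic. Its speed depends on how well the dictionary approximates the oracle's estimation functions, and we give no rate for it. The dictionary and the values of $K$ and $T$ were chosen for the proofs and have not been tested numerically. Rates over smoothness classes and extensions to other matrix ensembles remain open.

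## Appendix A: Properties of the Scalar Problems

A *test function* is a fixed finite linear combination of the $\psi_k$, or of the $\phi_{kl}$. For $|\rho|\le1$, put $M(g;\rho)=\delta\,\mathbb E[Zg-\rho\partial_pg]$, with $g$ evaluated at $(P,Y)$. Integration by parts in $W$ gives, for $|\rho|<1$,

$$\mathbb E[Rf-f']=\mu\,\mathbb E[Xf],\qquad\mathbb E[\partial_pg]=\mathbb E[(P-\rho U)g],\qquad M(g;\rho)=\delta\,\mathbb E[Ug].\tag{3}$$

The same identities hold under $\mathbb E_n$.

**Lemma 1.**

*(a) Test functions are dense in $L^2$ of the laws of $R$ and $(P,Y)$. Hence, for $|\rho|<1$ and with $0/0=0$,*
$$Q(\mu^2)=\sup_f\frac{(\mathbb E[Xf])^2}{\mathbb Ef^2},\qquad\Gamma(\rho^2)=\sup_g\frac{M(g;\rho)^2}{\delta\,\mathbb Eg^2}.$$

*(b) For each test function $g$ and rational $c\in(0,1)$, there is a test function $g^c$ with $M(g^c;\rho)=M(g;c\rho)$ for all $|\rho|\le1$. Its second moment at $\rho$ is at most that of $g$ at $c\rho$.*

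*(c) Suppose the parameters in (1) under $\mathbb E_n$ converge to $\mu\in\mathbb R$, respectively $\rho\in(-1,1)$. Under a suitable coupling, $(X,R,\mathbb E_n[X|R])$, respectively $(Z,P,Y,\mathbb E_n[U|P,Y])$, converges in $L^2$ to its counterpart under $\mathbb E$.*

*(d) $Q$ and $\Gamma$ are continuous and nondecreasing, $\Gamma>0$ on $(0,1)$, and $\max\{q_0,\gamma/(1+\gamma)\}\le Q(\gamma)<1$. If $\gamma_0>0$, then $q_t\uparrow q_*>0$.*

*Proof.* (a) A function orthogonal to all test functions is the density of a finite signed measure whose Fourier transform vanishes. Here we use continuity in the frequency and the boundedness of $Y$. The formulas then follow from (3) and Cauchy–Schwarz.

(b) Take $g^c(p,y)=\mathbb Eg(cp+\sqrt{1-c^2}\,W,y)$. This operation maps each $\psi_k$ to a multiple of a dictionary element. The identity follows from the chain rule, and the inequality is Jensen's.

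(c) The Gaussian pair $(\nu_nZ,P)$ converges in total variation, and a fixed kernel produces $Y$ from its first coordinate. On the input side, couple $X_n\to X$ in $L^2$, and use that $\mathcal N(a,1)$ and $\mathcal N(b,1)$ are within $|a-b|$ in total variation. In both cases we obtain targets $U_n\to U$ in $L^2$ and observations with $\Pr(O_n\ne O)\to0$. The observations also converge in $L^2$, since their second moments converge.

It remains to show that $\mathbb E[U_n|O_n]\to\mathbb E[U|O]$. Conditional expectation is a contraction, so we may assume that $U_n=U$ is bounded. Let $h_n(O_n)$ and $h(O)$ be the two conditional expectations, with $h_n,h$ uniformly bounded. Then

$$\mathbb E(U-h_n(O_n))^2=\mathbb E(U-h_n(O))^2+o(1)\ge\mathbb E(U-h(O))^2+o(1)=\mathbb E(U-h(O_n))^2+o(1).$$

By orthogonality, $h_n(O_n)-h(O_n)\to0$ in $L^2$. Also $h(O_n)\to h(O)$ in $L^2$.

(d) The argument for (c), applied to the limit model, gives continuity. Adding noise shows that $Q$ is nondecreasing. For $\Gamma$ this follows from (a), (b) and continuity. The lower bounds on $Q$ come from $f=\psi_1$ and $f=\psi_0$. The posterior of $X$ is equivalent to the nondegenerate prior, so $Q<1$.

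Suppose $\Gamma(\rho^2)=0$ with $0<\rho<1$. For bounded $\chi$, the function $p\mapsto\mathbb E[\chi(Y)|P=p]$ has derivative $\rho\,\mathbb E[U\chi(Y)|P=p]=0$. It is a Gaussian smoothing of $\mathbb E[\chi(Y)|Z=\cdot\,]$, which must then be constant almost everywhere. This contradicts Assumption 1(c).

Finally, if $\gamma_0>0$, then $F$ is continuous and nondecreasing, $F\ge q_0$, and $F(0)>0$. Hence $q_*>0$, $q_*\ge q_0$, and the iterates (2) increase to $q_*$. ∎

## Appendix B: Proof of Theorem 1

Throughout, $n$ is large, $\Delta_0=n^{-2/5}$, and $C$ denotes constants independent of $n$ and $t$.

Consider any procedure that forms at most $K^3$ products $Au$ or $A^Ts$ in a prescribed order. Each *query* $u$ or $s$ may depend on $x,z,y$, on earlier products, and on at most $K$ independent standard Gaussian noise vectors. Algorithm 1 is such a procedure, with queries $u^t$ and $\phi_{kl}(p^t,y)$.

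**Lemma 2.** *On an extended probability space there are matrices $V,D$ with orthonormal columns, with $V^Tx=0$, and standard Gaussian matrices $\Xi,H$, with the following properties. The objects $\Xi$, $H$, $(z,y)$ and the noise vectors are independent. All $u$ and $s$ in the spans of the queries can be written as*

$$u=\rho x+\sqrt nV\alpha,\qquad s=\sqrt nD\sigma,$$

*with coordinates $\rho=\langle x,u\rangle$, $\alpha=V^Tu/\sqrt n$ and $\sigma=D^Ts/\sqrt n$. With probability at least $1-\exp(-n^{1/10})$, they all satisfy*

$$\|Au-\rho z-\Xi\alpha-DH^Tu/\sqrt n\|_n\le K^3\Delta_0\|u\|_n,\tag{4}$$

$$\|A^Ts-\langle z,s\rangle x-H\sigma-V\Xi^Ts/\sqrt n\|_n\le K^3\Delta_0\|s\|_n.\tag{5}$$

*Proof.* Let $G=\sqrt nA$, $e_0=x/\sqrt n$ and $\xi_0=Ge_0=z$. Orthonormalize the queries as they arrive, obtaining $e_1,e_2,\dots\in\mathbb R^n$ and $d_1,d_2,\dots\in\mathbb R^m$. If a query lies in the current span, take any new orthogonal unit vector. On the arrival of $e_l$ or $d_k$, set

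$$\xi_l=Ge_l+\sum_{k\text{ earlier}}(\omega_{kl}-d_k^TGe_l)d_k,\qquad\eta_k=G^Td_k+\sum_{l\text{ earlier}}(\omega_{kl}-d_k^TGe_l)e_l,$$

with fresh standard Gaussians $\omega_{kl}$.

By induction, given the past, the block of $G$ orthogonal to all earlier $e_l$ and $d_k$ is standard Gaussian. Each new $\xi_l$ or $\eta_k$ is therefore standard Gaussian and independent of the past. Let $V,\Xi,D,H$ collect the $e_l,\xi_l$ with $l\ge1$ and the $d_k,\eta_k$.

For each pair $(k,l)$, the numbers $d_k^T\xi_l$ and $\eta_k^Te_l$ are $\omega_{kl}$ and $d_k^TGe_l$ in some order. Hence $\hat G=\sum_{l\ge0}\xi_le_l^T+\sum_kd_k\eta_k^T$ satisfies

$$(\hat G-G)e_l=\sum_k\omega_{kl}d_k,\qquad(\hat G-G)^Td_k=\sum_l\omega_{kl}e_l.$$

This gives (4) and (5) on the event $\max|\omega_{kl}|\le n^{1/10}$. ∎

Append the noise vectors to $H$ and $\Xi$ as further columns, and append matching zero columns to $D$ and $V$. Then (4) and (5) are unchanged.

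**Lemma 3.** *With probability at least $1-\frac12\exp(-n^{1/11})$, the following holds for all $|a|,|b|\le K$ and all $|\mu|,|\sigma|,|\rho|,|\alpha|\le K^3$. Put $\tilde r=\mu x+H\sigma$ and $\tilde p=\rho z+\Xi\alpha$. Take two vectors, possibly with different coefficients, from one of these lists:*

- *the columns of $H$, $f_b(x)$, $f_b(\tilde r)$, $f_b'(\tilde r)$;*
- *the columns of $\Xi$, $f_b(z)$, $g_a(\tilde p,y)$, $\partial_pg_a(\tilde p,y)$.*

*Then their product $\langle\cdot,\cdot\rangle$ is within $K^C\Delta_0$ of its expectation at fixed parameters.*

*Proof.* By bilinearity it suffices to treat single dictionary elements. Fix the parameters. In the first list, the $j$th entry of each vector is a constant of size at most $K^C(1+|x_j|)$ plus a variable of sub-Gaussian norm at most $K^C$. The centered products of entries are thus independent, with subexponential norms at most $K^C(1+|x_j|)$. The squares of these norms sum to at most $K^Cn$. By Bernstein's inequality, the sum of the centered products exceeds $K^Cn^{1/2+1/10}$ in absolute value with probability at most $2\exp(-n^{1/10})$. The second list is treated in the same way, without the factors $1+|x_j|$.

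Except with exponentially small probability, $H$, $\Xi$ and $z$ have operator norms at most $C\sqrt n$. The inner products and their expectations are then $K^C$-Lipschitz in the parameters. A union bound over a $1/n$-net, which has $\exp(O(K^4))$ points, finishes the proof. ∎

**Lemma 4.** *Work on the events of Lemmas 2 and 3, with parameters in the ranges of Lemma 3 and $\Delta\in[\Delta_0,1]$.*

*(i) Suppose $\|r-\mu x-H\sigma\|_n\le\Delta$ and $s=\sqrt nD\sigma$. If $u=f_b(r)$ is a query with coordinates $\rho,\alpha$, then*
$$\|Au-\langle f_b'(r)\rangle s-\rho z-\Xi\alpha\|_n\le K^C\Delta.$$

*(ii) Suppose $\|p-\rho z-\Xi\alpha\|_n\le\Delta$ and $u=\rho x+\sqrt nV\alpha$. If $s=g_a(p,y)$ lies in the span of the queries and has coordinates $\sigma$, then*
$$\|A^Ts-\langle\partial_pg_a(p,y)\rangle u-Mx-H\sigma\|_n\le K^C\Delta,$$
*where $M=\delta_n\mathbb E_n[Zg_a-\rho\partial_pg_a]$, evaluated at $(\rho Z+|\alpha|W,Y)$.*

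*Proof.* The functions $f_b,f_b',g_a,\partial_pg_a$ are $K^C$-Lipschitz in $r$ or $p$. Replacing $r,p$ by $\tilde r,\tilde p$ therefore costs $K^C\Delta$. Lemma 3 and Gaussian integration by parts give

$$|H^Tu/n-\langle f_b'(r)\rangle\sigma|\le K^C\Delta\ \text{ in (i)},\qquad|\Xi^Ts/n-\langle\partial_pg_a\rangle\alpha|\le K^C\Delta\ \text{ in (ii)}.$$

Insert these into (4) and (5). In (ii), also use $\sqrt nV\alpha=u-\rho x$, and note that $\langle z,s\rangle-\rho\langle\partial_pg_a\rangle$ is within $K^C\Delta$ of $M$ by Lemma 3. ∎

*Proof of Theorem 1 for Algorithm 1.* We show inductively that

$$p^t\approx\rho_tz+\Xi\alpha_t,\qquad u^t=\rho_tx+\sqrt nV\alpha_t,\qquad\rho_t^2+|\alpha_t|^2=1,\tag{6}$$

$$r^t\approx M_t(g_t)x+H\sigma_t,\qquad s^t=\sqrt nD\sigma_t,\qquad|\sigma_t|=1,\tag{7}$$

where errors are measured in $\|\cdot\|_n$.

Lemma 4(i) with $r=s=0$ and $f_b=1$ gives (6) at $t=0$. Lemma 4(ii) leads from (6) to (7). Here $\sigma_t$ consists of the coordinates of $s^t$, together with the entry $|a_t|K^{-1/2}$ for the injected noise. The constraint in line 2 gives $|\sigma_t|=1$. It also gives $|a_t|\le\sqrt K$, so $|M_t(g_t)|\le CK^{5/2}$. In the same way, Lemma 4(i) and the constraint in line 4 lead from (7) to (6) at $t+1$.

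Each half-step multiplies the error by at most $K^C$. Since $T\log K=o(\log n)$, all errors are at most $n^{-2/5+o(1)}$.

By Lemma 3, the vector $x$ and the columns of $H$ are orthonormal for $\langle\cdot,\cdot\rangle$ up to $K^C\Delta_0$. Part (c) thus follows from (7) and from Lemma 4(ii) applied to a general $a$. Parts (a) and (b) follow from (6), (7) and Lemma 3.

*Proof for Algorithm 2.* First suppose a restart uses $r^0=\mu x+\zeta$, with a deterministic $|\mu|\le1$. Then (7) holds at $t=0$ with signal coefficient $\mu$ and $s^0=0$. The proof above applies, with the same failure probability, uniformly in $\mu$.

We now compare the actual $r^0$ with these ideal ones. Write $v=\rho x+\sqrt{1-\rho^2}\,v_\perp$, with $v_\perp\perp x$ and $\|v_\perp\|_n=1$. Let $\Pi$ be the projection onto the span of $x$ and $v_\perp$. Put $z'=A'x$ and $\xi=A'v_\perp$. Given the retained rows, $\xi$ is standard Gaussian and independent of $(z',y')$. Conditioning also on $(z',y',\xi)$, and provided $\|s'\|_n\le1$, we have exactly

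$$r^0\sim\mathcal N\big(\mu_\parallel x+\mu_\perp v_\perp,\ I-\|s'\|_n^2\Pi\big),$$

where

$$\mu_\parallel=\langle z',s'\rangle-\rho\langle\bar\theta(y')\rangle,\qquad\mu_\perp=\langle\xi,s'\rangle-\sqrt{1-\rho^2}\,\langle\bar\theta(y')\rangle.$$

Let $m'\sim\delta n/K$ be the number of rows set aside. By Bernstein's inequality, except with probability $C\exp(-(\log n)^2/C)$,

$$\|s'\|_n^2\le\frac12,\qquad|\mu_\perp|\le\frac{\log n}{\sqrt n},\qquad\Big|\mu_\parallel-\rho\frac{m'}n\mathbb E_n[(Z^2-1)\bar\theta(Y)]\Big|\le\frac{\log n}{\sqrt n}.\tag{8}$$

With the same probability, $|\mu_0-\mu_\parallel|\le n^{-1/2}\log n$.

Let $B$ be the set of initial vectors for which the run violates (a)–(c). It depends only on the retained rows and the later noise vectors. On (8), the conditional density of $r^0$ is at most twice that of the Gaussian with the same mean and covariance $I$, because $\Pi$ has rank two. That mean is within Euclidean distance $1+\log n$ of $\mu x$ for some $\mu\in n^{-1/2}\mathbb Z\cap[-1,1]$. By Cauchy–Schwarz for the Gaussian likelihood ratio, the conditional probability that $r^0\in B$ is at most

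$$2e^{(1+\log n)^2/2}\sum_\mu\big[\mathcal N(\mu x,I)(B)\big]^{1/2}.$$

By the ideal case and Jensen's inequality, each of the at most $3\sqrt n$ summands has expectation at most $\exp(-n^{1/11}/2)$. The total failure probability of the $K+1$ runs is therefore summable in $n$, and the Borel–Cantelli lemma applies. ∎

## Appendix C: Proof of Theorem 2

Almost surely, the conclusions of Theorem 1 hold for all large $n$. Fix such an outcome. The rest of the argument is deterministic, and we pass to subsequences freely.

By Theorem 1 and (3), the maxima in lines 2 and 4 are within $K^Cn^{-1/3}$ of $\mu_t^2$ and $\mu_t\rho_{t+1}$, respectively. Compare the maximizers with feasible multiples of arbitrary nonzero $a$ and $b$. This gives

$$\mu_t^2\ge\frac{M_t(g_a)^2}{\delta_n\mathbb E_ng_a^2+|a|^2/K}-n^{-1/4},\tag{9}$$

$$\mu_t\rho_{t+1}\ge\frac{|\mu_t\,\mathbb E_n[Xf_b]|}{(\mathbb E_nf_b^2+|b|^2/K)^{1/2}}-n^{-1/4}.\tag{10}$$

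To check the error terms, take $|a|=|b|=1$ by homogeneity. The denominators are then at least $1/K$.

In the next two lemmas, both the run and the index $t$ may depend on $n$.

**Lemma 5.**

*(a) If $\liminf\rho_t^2\ge q$ with $q\in[0,1)$, then $\liminf\mu_t^2\ge\Gamma(q)$.*

*(b) If $\liminf\mu_t^2\ge\gamma>0$, then $\liminf\rho_{t+1}^2\ge Q(\gamma)$, and $\rho_{t+1}$ eventually has the sign $\varepsilon$ of $\mu_t$. Moreover,*
$$\hat\mu_t=|\mu_t|+o(1),\qquad\hat\rho_{t+1}=|\rho_{t+1}|+o(1),\qquad\|\varepsilon\hat x^{t+1}-x\|_n^2\le1-\rho_{t+1}^2+o(1).$$

*Proof.* (a) Assume $\rho_t\to\rho$, possibly with $|\rho|=1$. A fixed test function eventually has the form $g_a$, and its penalty $|a|^2/K$ tends to zero. Its moments in (9) converge, by weak convergence of $(Z,P,Y)$ and Gaussian tails. Apply (9) to the function $g^c$ of Lemma 1(b) and take the supremum over $g$. This gives $\liminf\mu_t^2\ge\Gamma(c^2\rho^2)$ for every rational $c\in(0,1)$. Continuity of $\Gamma$ gives the claim.

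(b) If $\mu_t\to\mu\in\mathbb R$, then (10) and Lemma 1 give $\liminf\varepsilon\rho_{t+1}\ge\sqrt{Q(\mu^2)}\ge\sqrt{Q(\gamma)}>0$. If $|\mu_t|\to\infty$, then (10) with $f_b=\psi_0$ gives $\varepsilon\rho_{t+1}\to1$. The formulas for $\hat\mu_t$ and $\hat\rho_{t+1}$ follow from the values of the two maxima. Finally, $\|u^{t+1}\|_n\le1$ implies $\|\rho_{t+1}u^{t+1}-x\|_n^2\le1-\rho_{t+1}^2$. ∎

**Lemma 6.**

*(a) If $\mu_t\to\mu\in\mathbb R$, then $(x,r^t)\to(X,R)$. If $\rho_t\to\rho$, then $(z,p^t,y)\to(Z,P,Y)$.*

*(b) If $\liminf|\mu_t|>0$, then the conclusion of Theorem 2(c) holds with $\varepsilon$ the sign of $\mu_t$.*

*Proof.* (a) By Theorem 1, the empirical second moments converge, which gives tightness. The averages of $\psi_j(x)\psi_k(r^t)$ and of $\psi_j(z)\phi_{kl}(p^t,y)$ also converge, and they determine the limit law.

(b) Assume that $\varepsilon$ is constant, $1/\hat\mu_t\to\tau<\infty$ and $\hat\rho_{t+1}\to\varrho$. By Lemma 5(b), $\varrho>0$.

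By (a), $(p^{t+1},y)\to(\varrho\varepsilon Z+\sqrt{1-\varrho^2}\,W,Y)$. Also $r^t/\hat\mu_t\to\varepsilon X+\tau W$. This follows from (a) if $\tau>0$, and from $\|r^t-\mu_tx\|_n^2\doteq1$ if $\tau=0$.

Rounding $\varepsilon X$ and $(\varepsilon Z,Y)$ toward zero onto the grid gives feasible laws whose objectives tend to zero. So the minimum values tend to zero. The minimizers are tight, and any weak limits satisfy

$$X'+\tau W\overset d=\varepsilon X+\tau W,\qquad(\varrho Z'+\sqrt{1-\varrho^2}\,W,Y')\overset d=(\varrho\varepsilon Z+\sqrt{1-\varrho^2}\,W,Y).$$

Gaussian characteristic functions do not vanish, so $X'\overset d=\varepsilon X$ and $(Z',Y')\overset d=(\varepsilon Z,Y)$. The constrained second moments are at most $1$, and those of the limits equal $1$. The convergence therefore holds in $W_2$. ∎

*Proof of Theorem 2.* We have $\rho_0^2\to q_0$. Suppose inductively that $\rho_t^2\to q_t$, and take a subsequence with $\rho_t\to\rho$. By Lemma 1(d), $|\rho|<1$ and $\gamma_t>0$.

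*Output update.* Let $h_n=\mathbb E_n[U|P,Y]$. Theorem 1 and (3) give $\delta_n\mathbb E_ng_t^2\le1+n^{-1/3}$ and $\delta_n\mathbb E_n[h_ng_t]\doteq\mu_t$. Lemma 1(c) gives $\delta_n\mathbb E_nh_n^2\to\gamma_t$. Expanding the square,

$$0\le\delta_n\mathbb E_n(\mu_tg_t-h_n)^2\le\gamma_t-\mu_t^2+o(1).\tag{11}$$

By Lemma 5(a), $\liminf\mu_t^2\ge\gamma_t$. Hence $\mu_t^2\to\gamma_t$, and the middle term of (11) tends to zero.

*Input update.* In the same way,

$$0\le\mathbb E_n\big(\rho_{t+1}f_t-\mathbb E_n[X|R]\big)^2\le q_{t+1}-\rho_{t+1}^2+o(1).\tag{12}$$

By Lemma 5(b), $\rho_{t+1}^2\to q_{t+1}$ and the middle term of (12) tends to zero. This completes the induction.

*Signs.* Let $h=\mathbb E[U|P,Y]$. By (3), (11) and $\mathbb E[Ph]=\mathbb E[PU]=0$,

$$\mu_t\langle\partial_pg_t(p^t,y)\rangle\to\delta\,\mathbb E[(P-\rho U)h]=-\rho\gamma_t.$$

For $t\ge1$ we have $\rho\ne0$, so the convention in line 2 eventually gives $\mu_t$ the sign of $\rho_t$. By Lemma 5(b), $\rho_{t+1}$ has the sign of $\mu_t$. Hence each of $\mu_0,\rho_1,\mu_1,\dots$ eventually has the sign $\varepsilon$.

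*Empirical convergence.* For a test function $f$, Theorem 1(a), (12) and Lemma 1(c) give

$$\|\rho_{t+1}u^{t+1}-f(r^t)\|_n^2\to\mathbb E\big(\mathbb E[X|R]-f(R)\big)^2.$$

The right side can be made arbitrarily small, and $(x,r^t,f(r^t))\to(X,R,f(R))$ by Lemma 6(a). So $(x,r^t,\rho_{t+1}u^{t+1})\to(X,R,\mathbb E[X|R])$. Likewise, (11) gives $(z,y,p^t,\mu_ts^t)\to(Z,Y,P,h)$.

Since $\mathbb E[Z|P,Y]=\rho P+(1-\rho^2)h$, parts (a) and (b) now follow from Lemma 5(b). Part (c) is Lemma 6(b). ∎

*Remark.* In [1] the outputs are $y_i=\varphi(z_i,w_i)$, with a deterministic sequence $w$ whose empirical law converges. For continuous $\varphi$, let $\mathbb E_n$ also average over the entries of $w$. For Algorithm 1, the proofs of Theorem 1 and Lemmas 5 and 6 use only independence of the rows and weak convergence of $(Z,Y)$. So in that model too, the error is asymptotically at most $1-q_t$, and Theorem 2(c) holds.

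## Appendix D: Proof of Theorem 3

The next lemma is a version of the spectral result of [19], [20]. We include a proof because our normalized channel varies with $n$. The first half uses Gordon's inequality in the spirit of [30]. The second uses an auxiliary linear iteration, an idea taken from [22].

**Lemma 7.** *If $\delta\kappa>1$, then some $\theta=\theta_k$ satisfies*

$$\beta:=\delta\,\mathbb E\theta(Y)^2<1<\lambda:=\delta\,\mathbb E[(Z^2-1)\theta(Y)].$$

*For this $\theta$, the top eigenvector $v$ of $S_\theta$ satisfies $\liminf|\langle x,v\rangle|>0$ almost surely.*

*Proof.* Choose $c$ with $1/(\delta\kappa)<c<1/\sqrt{\delta\kappa}$. The function $c(\mathbb E[Z^2|Y]-1)$ satisfies both inequalities and is at least $-c>-1$. Approximate it in $L^2$ by a continuous function that is at least $-c$, and then uniformly by a rational polynomial. This gives $\theta$.

Put $\ell=1+\delta\,\mathbb E\theta(Y)$. The operator norm of $S_\theta$ stays bounded. It therefore suffices to show that its Rayleigh quotient is at most $\ell+o(1)$ on $x^\perp$, while its top eigenvalue exceeds $\ell$ by a positive constant.

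*The bound on $x^\perp$.* We use Gordon's theorem [29] in the following form. Suppose centered Gaussian arrays satisfy $\mathbb E\mathsf X_{ij}\mathsf X_{i'j'}\ge\mathbb E\mathsf Y_{ij}\mathsf Y_{i'j'}$, with equality when $i=i'$. Then, for any constants $c_{ij}$, the variable $\max_i\min_j(\mathsf X_{ij}+c_{ij})$ is stochastically smaller than $\max_i\min_j(\mathsf Y_{ij}+c_{ij})$. This extends to continuous processes on compact sets.

Condition on $(z,y)$ and discard the rows with $\theta(y_i)=0$. On $x^\perp$, the matrix $\sqrt nA$ acts as a standard Gaussian matrix $G$. For a unit vector $w\perp x$,

$$w^TS_\theta w=\max_{a_+}\min_{a_-}\Big[\frac2{\sqrt n}a^TGw-\sum_i\Big(1+\frac1{\theta(y_i)}\Big)a_i^2\Big],$$

where $a_+$ and $a_-$ are the coordinates with $\theta(y_i)>0$ and $\theta(y_i)<0$. Except with exponentially small probability, we may restrict $a_\pm$ to balls of a large constant radius.

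Let $\omega,\xi,\eta$ be independent and standard Gaussian. Compare $a^TGw+|a|\omega$ with $a^T\xi+|a|\eta^Tw$. Their covariances differ by

$$(|a||a'|-a^Ta')(1-w^Tw')\ge0,$$

which vanishes when $w=w'$. So Gordon's theorem applies with outer index $(w,a_+)$. The term in $\omega$ is negligible.

In the comparison problem, use $2|a|\eta^Tw/\sqrt n\le|a|^2+\|\eta\|_n^2$. The remaining problem is separable, with saddle point $a_i=\theta(y_i)\xi_i/\sqrt n$. Its value is

$$\|\eta\|_n^2+\frac1n\sum_i\theta(y_i)\xi_i^2,$$

which concentrates exponentially at $\ell$. This proves the bound almost surely.

*The top eigenvalue.* Let $\lambda_n=\delta_n\mathbb E_n[(Z^2-1)\theta]$, $\Theta=\operatorname{diag}(\theta(y))$ and $c_n=\langle\theta(y)\rangle$. For the analysis only, set $u^0=x$, $p^0=z$ and

$$s^t=\Theta p^t,\qquad u^{t+1}=A^Ts^t-c_nu^t-\mathbb 1_{\{t=0\}}\lambda_nx,\qquad p^{t+1}=Au^{t+1}-s^t.$$

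Apply Lemma 4(ii) with $g_a=p\,\theta(y)$, for which $M=\rho\lambda_n$. Alternate it with Lemma 4(i), taking $r=u^{t+1}$, $\mu=0$ and $f_b=\psi_0$. For each fixed $t$, this shows that $u^{t+1}\approx H\sigma$ with $|\sigma|=\|s^t\|_n$, and that $p^{t+1}\approx\Xi\alpha$ with $|\alpha|\approx\|u^{t+1}\|_n$. By Lemma 3, almost surely

$$\langle x,u^{t+1}\rangle\to0,\qquad\lim\|u^{t+1}\|_n^2=\lim\|s^t\|_n^2=\delta\,\mathbb E[Z^2\theta^2]\,\beta^t.$$

Fix $J$, and let $u,p,s$ be the sums of the iterates over $0\le t\le J$. Then $s=\Theta p$, and summing the recursion gives

$$Au=(I+\Theta)p-s^J,\qquad A^Ts=(1+c_n)u+(\lambda_n-1)x+u^{J+1}.$$

Consequently,

$$S_\theta u-(1+c_n)u=(\lambda_n-1)x+u^{J+1}-A^T\Theta(I+\Theta)^{-1}s^J.$$

Here $1+c_n\to\ell$ and $\langle x,u\rangle\to1$. Since $\beta<1$, we have $\limsup\|u\|_n\le C$ uniformly in $J$. Thus

$$\liminf\langle u,(S_\theta-\ell I)u\rangle\ge\lambda-1-C\beta^{J/2},$$

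which is positive for large $J$. ∎

*Proof of Theorem 3.* The proof has three steps.

*Step 1: one run leaves the origin.* We show that $q_*>0$, and that some run reaches $\rho_t^2\ge q^\circ$ at a time $t=o(T)$, for a constant $q^\circ>0$. If $\gamma_0>0$, this follows from Lemma 1(d) and Theorem 2.

Otherwise, take the restart with the polynomial of Lemma 7, which is among the first $K$ for large $n$. By Lemma 7, (8) and the bound on $|\mu_0-\mu_\parallel|$, we eventually have $|\mu_0|\ge1/(CK)$. Use $g_a=p\,\theta(y)$ in (9) and $f_b=\psi_0$ in (10). This gives

$$\mu_t^2\ge\frac{(\lambda^2-o(1))\rho_t^2}{1+C\rho_t^2}-n^{-1/4},\qquad|\rho_{t+1}|\ge\frac{|\mu_t|}{(1+\mu_t^2+1/K)^{1/2}}-\frac{n^{-1/4}}{|\mu_t|},$$

for $t\ge1$ and $t\ge0$, respectively. Hence $\rho_1^2\ge K^{-3}$. Moreover, there is a constant $q^\circ>0$ such that, for large $n$,

$$\rho_t^2\ge K^{-3}\quad\Longrightarrow\quad\rho_{t+1}^2\ge\min\{\lambda\rho_t^2,q^\circ\}.$$

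The level $q^\circ$ is therefore reached in $O(\log K)=o(T)$ iterations. The same two test functions in Lemma 1(a) show that $F(q)>q$ for small $q>0$, so $q_*>0$.

*Step 2: that run climbs to $q_*$.* Fix $q\in(0,q_*)$. For all large $n$ and all $1\le t<T$,

$$\rho_t^2\ge q\quad\Longrightarrow\quad\rho_{t+1}^2\ge\tfrac12(q+F(q)).\tag{13}$$

Indeed, along a sequence of violations, Lemma 5 would give $\liminf\rho_{t+1}^2\ge F(q)>\frac12(q+F(q))$.

Shrink $q^\circ$ so that $q^\circ<q_*$, and fix $q'\in(q^\circ,q_*)$. The function $F(q)-q$ has a positive minimum on $[q^\circ,q']$. A fixed number of applications of (13) therefore takes $\rho_t^2$ above $q'$, and (13) with $q=q'$ keeps it there. Since $q'$ is arbitrary, $\liminf\rho_{T-1}^2\ge q_*$.

*Step 3: the selected run does as well.* Fix $q\in(0,q_*)$. By Lemma 5(a), the run above has $\liminf\mu_{T-1}^2\ge\Gamma(q)>0$. In every run, $|\hat\mu_{T-1}^2-\mu_{T-1}^2|\le K^{-2}+n^{-1/4}$. So the selected run satisfies the same lower bound.

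Lemma 5(b) then bounds its limiting error by $1-F(q)<1-q$. Letting $q\uparrow q_*$ proves the error bound, and Lemma 6(b) proves consistency. ∎
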